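\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\evensidemargin=\oddsidemargin

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumii}{\textup{(\roman{enumii})}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\GG}{\mathscr G}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathsf X}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\gb}{\GG(G;\B)}
\newcommand{\hc}{\GG(H;\CC)}
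\newcommand{\lip}[1]{{}_{\B}\langle #1\rangle}
\newcommand{\rip}[1]{\langle #1\rangle_{\CC}}
\newcommand{\Lip}[1]{{}_{\star}\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Rip}[1]{\langle\!\langle #1\rangle\!\rangle_{\star}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ind}{\operatorname{Ind}}


\begin{document}

\title[Equivalence of Arbitrary Fell Bundles]{Automatic Boundedness and
  the Equivalence Theorem for Arbitrary Fell Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivalence theorem for Fell bundles over locally compact,
not necessarily Hausdorff, groupoids with Haar systems. It needs no
countability or saturation hypotheses, it covers every \cs-completion,
and its fullness condition is necessary as well as sufficient. The key
step is to show that every purely algebraic $*$-representation of the
convolution algebra is bounded by the $I$-norm. Thus the continuity
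hypothesis in the disintegration theorem is redundant. For groups, this
answers a question of Huang.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many computations with groupoid \cs-algebras begin with the fact that
equivalent groupoids have Morita equivalent \cs-algebras \cite{MRW}.
Renault extended this to twisted crossed products \cite{Ren}. Muhly and
Williams, following a proposal of Yamagami, extended it to Fell bundles
\cite[Theorem~6.4]{MW}, and Sims and Williams supplied the reduced
version \cite{SW}. These last two theorems concern separable, saturated
bundles over second countable Hausdorff groupoids. That leaves out
natural examples: the bundle of a partial action is rarely saturated, and
the holonomy groupoid of a foliation is often not Hausdorff.

The hard part of an equivalence theorem is to show that the module
actions are bounded. This is deduced from a disintegration theorem, which
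says among other things that a densely defined representation of the
convolution algebra is bounded by the $I$-norm, \emph{provided that it is
weakly continuous in the inductive limit topology}
\cite[Theorem~4.13]{MW}.

Several of the restrictions have been lifted separately. Crossed products
by second countable non-Hausdorff groupoids are treated in \cite{MW2},
although Buss and Meyer \cite{BM} point out that Fell bundles over such
groupoids are not covered. Abadie and Ferraro \cite{AF} proved an
equivalence theorem for unsaturated bundles over a group. Buss, Holkar
and Meyer removed second countability for groupoid \cs-algebras
\cite{BHM1}. Their recent paper \cite{BHM2} is the closest to ours. It
proves that weakly continuous densely defined representations are bounded
for arbitrary Fell bundles over \emph{Hausdorff} groupoids, and it defers
the non-Hausdorff case to future work.

The continuity hypothesis has been more persistent. It is known to be
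superfluous for \'etale groupoids (see \cite{BKM,HoHo,Nes}), where $f^{*}*f$
lies in a \cs-algebra as soon as $f$ lives on a bisection. That argument
is not available even for a connected group. Huang \cite{Hua} asked
whether every algebraic $*$-representation of $C_{c}(G,A)$, for a
\cs-dynamical system over a locally compact group, is $L^{1}$-contractive.
He proved that it is when $G$ is discrete.

Here we remove all of these hypotheses together. Let $\B$ be any Fell
bundle over any locally compact, locally Hausdorff groupoid with Hausdorff
unit space and a Haar system. The Boundedness Theorem
(Theorem~\ref{thm-bdd}) says that $c1-f^{*}*f$ is a \emph{finite} sum of
hermitian squares in the unitized convolution algebra whenever $c$ exceeds
the square of the universal norm of $f$. Consequently every algebraic
$*$-representation, by operators which need not be bounded to begin with,
is bounded by the $I$-norm. In particular, the answer to Huang's question
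is yes. Our main result (Theorem~\ref{thm-main}) is the equivalence
theorem in the same generality. We replace the requirement of \cite{MW}
that every fibre be an imprimitivity bimodule by a weaker fullness
condition, and we show that this condition is also necessary. The theorem
matches all \cs-seminorms on the two convolution algebras, including the
universal and the reduced ones.

The idea of the proof is this. In a Banach $*$-algebra, Ford's lemma
\cite{Ford} gives a square root of $1-h$ for small self-adjoint $h$. In a
convolution algebra, the series for the square root does not have compact
support. We solve instead
\[
  N1-h=\sum_{i=1}^{N}(1-a_{i})^{*}*(1-a_{i}),
\]
with each $a_{i}$ supported in a small set $O_{i}$. Wherever $O_{i}$ is
located, $a_{i}^{*}*a_{i}$ is supported near the units. So the supports do
not spread, and the contraction principle applies. A weighted version of
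this, a Schur test and a spectral radius argument then give the $I$-norm
bound. Passing from such a bound to sums of squares is standard in
noncommutative real algebraic geometry \cite{Cim,Sch}. For the
equivalence theorem we use the linking bundle of \cite{SW}, and we obtain
positivity from an approximate identity of a special form, as in
\cite{MRW,MW}. No direct integrals are used. Accordingly, we do not
construct a measurable disintegration over non-Hausdorff groupoids.

Throughout, a space is \emph{locally compact} if each point has a compact
Hausdorff neighborhood. Thus points are closed, but compact sets need be
neither closed nor Hausdorff. A \emph{groupoid} is a locally compact
groupoid whose unit space is locally compact and Hausdorff.

Sections~\ref{sec-prelim} and~\ref{sec-ex} describe the convolution
algebra. Section~\ref{sec-dec} contains the tool that we need for
non-Hausdorff groupoids. The Boundedness Theorem is stated in
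Section~\ref{sec-rep} and proved in Section~\ref{sec-proof-bdd}. The
equivalence theorem is stated in Section~\ref{sec-equiv} and proved in
Section~\ref{sec-proof-main}, apart from the construction of the
approximate identity, which occupies Section~\ref{sec-ai}. The appendix
answers Huang's question.

\section{Preliminaries}\label{sec-prelim}

A \emph{Banach bundle} $\A\to X$ over a locally compact space is an upper
semicontinuous Banach bundle in the sense of \cite[Definition~A.1]{MW}. As
in \cite{MW}, we assume that there are enough sections: each element of
$\A$ lies on a continuous local section. Sections are not assumed to be
continuous unless we say so, and we write $|f|(x):=\|f(x)\|$. Elements of
$C_{c}(U)$, for $U$ open and Hausdorff, are extended by zero.

A section $f$ is \emph{elementary}, and is \emph{carried} by the compact
set $K$, if it vanishes off $K$ and is continuous on some Hausdorff open
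set $U\supset K$. It is then continuous on every Hausdorff open set
containing $K$. Its restriction to a closed Hausdorff subset of $X$ is
continuous with compact support. Given an open cover of $K$, a partition
of unity in $U$ lets us write $f=\sum f_{j}$ with $|f|=\sum|f_{j}|$, where
each $f_{j}$ is carried by a compact subset of $K$ inside one member of
the cover. We call this \emph{splitting} $f$. The span of the elementary
sections is denoted by $\GG(X;\A)$. If $X$ is Hausdorff, it is the usual
space $\Gamma_{c}(X;\A)$.

We use \emph{Dini's principle} in the following form. If a downward
directed family of upper semicontinuous functions on a compact space has
infimum less than $c$ at every point, then some member of the family is
less than $c$ at every point.

Let $G$ be a groupoid. The fibres $G^{u}=r^{-1}(u)$ and $G_{u}=s^{-1}(u)$
are closed. They are also Hausdorff: if $x_{\alpha}$ converges to both $x$
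and $y$ in $G^{u}$, then $s(x)=s(y)$ and
$u=x_{\alpha}x_{\alpha}^{-1}\to xy^{-1}$, so that $x=y$. A \emph{Haar
system} is a left invariant family of Radon measures $\lambda^{u}$ of full
support on $G^{u}$ such that $u\mapsto\lambda^{u}(\phi)$ is continuous for
every elementary function $\phi$. We write $\lambda_{u}$ for the image of
$\lambda^{u}$ under inversion. For compact $K$, the number
\[
  \Lambda(K):=\sup_{u}\max\{\lambda^{u}(K),\lambda_{u}(K)\}
\]
is finite. If $f$ is an elementary section and $U$ is as above, then $|f|$
is upper semicontinuous on $U$, and so
\begin{equation}\label{eq-usc}
  \lambda^{u}(|f|)=\inf\{\,\lambda^{u}(\psi):|f|\le\psi\in C_{c}(U)\,\}.
\end{equation}
In particular, $u\mapsto\lambda^{u}(|f|)$ is upper semicontinuous. The
same holds for $\lambda_{u}$.

\begin{definition}\label{def-fell}
A \emph{Fell bundle} is a Banach bundle $\B\to G$ with a continuous
associative multiplication, which is bilinear from $B(x)\times B(y)$ to
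$B(xy)$, and a continuous involution, which is conjugate linear from
$B(x)$ to $B(x^{-1})$, such that
\begin{enumerate}
\item $(ab)^{*}=b^{*}a^{*}$,
\item $B(u)$ is a \cs-algebra for each $u\in\go$, and
\item $b^{*}b\ge0$ and $\|b^{*}b\|=\|b\|^{2}$ for all $b\in\B$.
\end{enumerate}
\end{definition}

Unlike \cite{MW}, we do not ask that $\B$ be separable, or that it be
\emph{saturated} in the sense that each $B(x)$ is an imprimitivity
bimodule. If $c\ge0$ in the unitization of $B(r(x))$ and $b\in B(x)$, then
$b^{*}cb=(c^{1/2}b)^{*}(c^{1/2}b)\ge0$. It follows that
$\|ab\|\le\|a\|\|b\|$ and $\|b^{*}\|=\|b\|$.

\begin{lemma}\label{lem-int}
Let $\A\to Y$ be a Banach bundle over a locally compact Hausdorff space,
let $\rho:Y\to\go$ be continuous, and put
$Y*G=\{(y,x):\rho(y)=r(x)\}$. If $F$ is an elementary section of the
pull-back of $\A$ to $Y*G$, then
$y\mapsto\int F(y,x)\,d\lambda^{\rho(y)}(x)$ belongs to
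$\Gamma_{c}(Y;\A)$.
\end{lemma}

\begin{proof}
After splitting, $F$ is continuous with compact support on $Y*V$ for a
Hausdorff open set $V\subset G$. Then $F$ is a uniform limit, with
supports in a fixed compact set, of sums of sections $\phi(x)a(y)$ with
$\phi\in C_{c}(V)$ and $a\in\Gamma_{c}(Y;\A)$ (see
\cite[Lemma~A.4]{MW}). The assertion is clear for these, and it passes to
such limits.
\end{proof}

For $f,g\in\gb$ we put
\[
  f*g(z)=\int f(x)g(x^{-1}z)\,d\lambda^{r(z)}(x)
  \quad\text{and}\quad f^{*}(x)=f(x^{-1})^{*}.
\]

\begin{lemma}\label{lem-conv}
Let $f$ and $g$ be elementary and carried by $K$ and $K'$. If $KK'$ lies
in a Hausdorff open set $W$, then $f*g$ is elementary and carried by
$KK'$. In any case, $f*g$ is a sum of elementary sections carried by
subsets of $KK'$.
\end{lemma}

\begin{proof}
The set $KK'$ is compact, and $f*g$ vanishes off it. The section
$(z,x)\mapsto f(x)g(x^{-1}z)$ on $W*G$ is elementary and carried by
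$\{(xy,x):x\in K,\ y\in K'\cap G^{s(x)}\}$. So Lemma~\ref{lem-int} gives
the first assertion. In general, compactness gives finite open covers
$\{U_{i}\}$ of $K$ and $\{V_{j}\}$ of $K'$ such that each $U_{i}V_{j}$
lies in a Hausdorff open set. Now split $f$ and $g$.
\end{proof}

All convolution integrals take place on Hausdorff fibres, where the
integrands are continuous with compact support. Hence the usual
applications of Fubini's theorem show that $\gb$ is a $*$-algebra. Put
\[
  \|f\|_{I,r}=\sup_{u}\lambda^{u}(|f|),\qquad
  \|f\|_{I}=\max\{\|f\|_{I,r},\|f^{*}\|_{I,r}\}.
\]
The usual estimates also remain valid:
\begin{equation}\label{eq-est}
  \|f*g\|_{I,r}\le\|f\|_{I,r}\|g\|_{I,r}\quad\text{and}\quad
  \|f*g\|_{\infty}\le\|f\|_{I,r}\|g\|_{\infty}.
\end{equation}
The \emph{universal norm} $\|f\|$ is the supremum of $\|\pi(f)\|$ over all
$I$-norm decreasing $*$-homomorphisms $\pi:\gb\to B(\HH)$. The completion
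in this norm is $\cs(G,\B)$.

For $a,b\in C_{b}(\go)$ we write
$(a\cdot f\cdot b)(x)=a(r(x))f(x)b(s(x))$. Note that
$(f\cdot b)*g=f*(b\cdot g)$.

\section{Examples}\label{sec-ex}

\begin{example}[Twisted dynamical systems]\label{ex-twist}
Let $(G,A,\alpha,\omega)$ be a twisted \cs-dynamical system over a locally
compact group, with $\alpha$ strongly continuous and $\omega$ strictly
continuous. Then $A\times G$ is a Fell bundle with
\[
  (a,x)(b,y)=(a\alpha_{x}(b)\omega(x,y),xy),\quad
  (a,x)^{*}=(\omega(x^{-1},x)^{*}\alpha_{x^{-1}}(a^{*}),x^{-1}).
\]
Its section space is $C_{c}(G,A)$.
\end{example}

\begin{example}[A non-Hausdorff group bundle]\label{ex-nh}
Let $G=[0,1]\cup\{\gamma\}$ be the group bundle over $[0,1]$ whose only
nontrivial fibre is a group of order two at $0$. Give it the topology in
which $U=[0,1]$ and $V=\{\gamma\}\cup(0,1]$ are open copies of the
interval, and let $\B=G\times\mathbf C$. The function $f=1_{U}-1_{V}$ is
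nonzero only at $0$ and $\gamma$. Hence it cannot be written as a sum of
elementary functions $f_{i}$ with $\sum|f_{i}|=|f|$.
\end{example}

\section{Decompositions of Sections}\label{sec-dec}

A \emph{decomposition} of $f\in\gb$ is a finite family
$\mathbf f=(f_{i})$ of elementary sections with sum $f$. We write
$|\mathbf f|=\sum|f_{i}|$. Example~\ref{ex-nh} shows that we cannot always
arrange $|\mathbf f|=|f|$. We show here that the loss can be made
negligible in the $I$-norm. For Hausdorff $G$ there is nothing to prove.

\begin{lemma}\label{lem-merge}
Let $\mathbf f$ be a decomposition of $f$, and let $Y\subset G$ be closed
and Hausdorff. Then $f$ has a decomposition $\mathbf g$ with
$|\mathbf g|\le|\mathbf f|$ everywhere and $|\mathbf g|=|f|$ on $Y$.
\end{lemma}

\begin{proof}
Let $f_{i}$ be carried by $K_{i}$ and continuous on the Hausdorff open set
$U_{i}\supset K_{i}$. Each $K_{i}\cap Y$ is compact, hence closed in $Y$,
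hence closed in $G$. For $x\in Z:=Y\cap\bigcup K_{i}$, put
$S(x)=\{i:x\in K_{i}\}$. Then
\[
  O(x)=\bigcap_{i\in S(x)}U_{i}\setminus\bigcup_{i\notin S(x)}(K_{i}\cap Y)
\]
is a Hausdorff open neighborhood of $x$. Since $Z$ is compact, there are
$x_{1},\dots,x_{m}\in Z$ and $\theta_{l}\in C_{c}(O(x_{l}))$, with
$0\le\theta_{l}\le1$, such that at each point of $Z$ some $\theta_{l}$
equals $1$. Put $f_{i}^{0}=f_{i}$, and define recursively
\[
  g_{l}=\theta_{l}\sum_{i\in S(x_{l})}f_{i}^{l-1},\qquad
  f_{i}^{l}=\begin{cases}
    (1-\theta_{l})f_{i}^{l-1}&\text{if $i\in S(x_{l})$,}\\
    f_{i}^{l-1}&\text{otherwise.}
  \end{cases}
\]
For $i\in S(x_{l})$ we have $O(x_{l})\subset U_{i}$. So $g_{l}$ is
elementary, and $f_{i}^{l}$ is continuous on $U_{i}$ and carried by
$K_{i}$. Therefore $g_{1},\dots,g_{l}$ and the $f_{i}^{l}$ together form a
decomposition $\mathbf g_{l}$ of $f$. The triangle inequality gives
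$|\mathbf g_{l}|\le|\mathbf g_{l-1}|$, where $\mathbf g_{0}=\mathbf f$.

On $Y$ we have $\theta_{l}f_{i}=0$ for $i\notin S(x_{l})$. Thus, on $Y$,
\[
  f_{i}^{l}=\prod_{j\le l}(1-\theta_{j})f_{i}\quad\text{and}\quad
  g_{l}=\theta_{l}\prod_{j<l}(1-\theta_{j})f.
\]
Since $\prod_{j\le m}(1-\theta_{j})$ vanishes on $Z$, we get
$|\mathbf g_{m}|=|f|$ on $Y$.
\end{proof}

\begin{prop}\label{prop-dec}
Let $\mathbf f$ be a decomposition of $f$, and let $c>\|f\|_{I}$. Then $f$
has a decomposition $\mathbf g$ such that $|\mathbf g|\le|\mathbf f|$, and
$\lambda^{u}(|\mathbf g|)\le c$ and $\lambda_{u}(|\mathbf g|)\le c$ for
all $u\in\go$.
\end{prop}

\begin{proof}
Choose a compact set $Q\subset\go$ such that $f$ vanishes off $r^{-1}(Q)$.
For $u\in Q$, Lemma~\ref{lem-merge} with $Y=G^{u}$ gives a decomposition
$\mathbf f_{u}$ with $|\mathbf f_{u}|\le|\mathbf f|$ and
$\lambda^{u}(|\mathbf f_{u}|)<c$. By upper semicontinuity,
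$\lambda^{v}(|\mathbf f_{u}|)<c$ for all $v$ in an open neighborhood
$O_{u}$ of $u$. Choose finitely many nonnegative
$\psi_{j}\in C_{c}(O_{u_{j}})$ whose sum is at most $1$ and equals $1$ on
$Q$. The terms of all the families $\psi_{j}\cdot\mathbf f_{u_{j}}$ form a
decomposition $\mathbf f'$ of $f$ with
$|\mathbf f'|=\sum(\psi_{j}\circ r)|\mathbf f_{u_{j}}|$. Hence
$|\mathbf f'|\le|\mathbf f|$ and $\lambda^{v}(|\mathbf f'|)\le c$ for all
$v$.

Now repeat the construction with $s$ in place of $r$, starting from
$\mathbf f'$. The result $\mathbf g$ satisfies
$\lambda_{v}(|\mathbf g|)\le c$. It inherits the other estimate because
$|\mathbf g|\le|\mathbf f'|$.
\end{proof}

\section{Representations of Fell Bundles}\label{sec-rep}

The following definition involves no topology on $\gb$.

\begin{definition}\label{def-prerep}
Let $V$ be a complex vector space with a sesquilinear form, taking values
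in a \cs-algebra, such that $\langle\xi,\xi\rangle\ge0$ for all $\xi$. An
\emph{algebraic pre-representation} of $\B$ on $V$ is a homomorphism $\pi$
from $\gb$ into the algebra of all linear operators on $V$ such that
$\langle\pi(f)\xi,\eta\rangle=\langle\xi,\pi(f^{*})\eta\rangle$ for all
$f$, $\xi$ and $\eta$.
\end{definition}

Let $\gb^{+}=\gb\oplus\mathbf C1$ be the algebra obtained by adjoining a
new identity. Let $\Sigma^{2}$ be the cone of finite sums
$\sum a_{i}^{*}*a_{i}$ with $a_{i}\in\gb^{+}$.

\begin{thm}[Boundedness Theorem]\label{thm-bdd}
Let $\B$ be a Fell bundle over a groupoid $G$ with a Haar system, and let
$f\in\gb$.
\begin{enumerate}
\item If $c>\|f\|^{2}$, then $c1-f^{*}*f\in\Sigma^{2}$.
\item Every algebraic pre-representation $\pi$ of $\B$ satisfies
\[
  \langle\pi(f)\xi,\pi(f)\xi\rangle\le\|f\|^{2}\langle\xi,\xi\rangle
  \le\|f\|_{I}^{2}\langle\xi,\xi\rangle\quad\text{for all $\xi\in V$.}
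\]
\end{enumerate}
\end{thm}

The constant is optimal: if $c1-f^{*}*f\in\Sigma^{2}$, then
$c\ge\|f\|^{2}$. We record some consequences before giving the proof.

\begin{cor}\label{cor-seminorm}
The universal norm is the largest \cs-seminorm on $\gb$. Hence the
\cs-seminorms on $\gb$ are exactly the maps $f\mapsto\|f+I\|$, where $I$
is a uniquely determined closed ideal of $\cs(G,\B)$.
\end{cor}

\begin{proof}
Apply part (b) to a faithful representation of the Hausdorff completion
for the given seminorm.
\end{proof}

\begin{cor}[Disintegration without continuity]\label{cor-disint}
Suppose that $G$ is second countable and Hausdorff and that $\B$ is
separable and saturated. Let $\pi$ be an algebraic pre-representation on a
dense subspace $\HH_{0}$ of a separable Hilbert space $\HH$ such that the
vectors $\pi(f)\xi$ span a dense subspace. Then $\pi$ extends to a
representation on $\HH$ which is equivalent to the integrated form of a
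strict representation in the sense of \cite[Definition~4.9]{MW}.
\end{cor}

\begin{proof}
This is the conclusion of \cite[Theorem~4.13]{MW}. The only further
hypothesis there is that each $f\mapsto(\pi(f)\xi\mid\eta)$ be continuous
in the inductive limit topology. That follows from part (b), because
$\|f\|_{I}\le\Lambda(K)\|f\|_{\infty}$ when $f$ vanishes off $K$.
\end{proof}

\begin{example}[Regular representations]\label{ex-reg}
For $u\in\go$, give $\Gamma_{c}(G_{u};\B)$ the $B(u)$-valued inner product
$\langle\zeta,\zeta'\rangle_{u}=\int\zeta(y)^{*}\zeta'(y)\,d\lambda_{u}(y)$.
By Lemma~\ref{lem-int} and Fubini's theorem, the convolution formula
defines an algebraic pre-representation $\Ind_{u}(f)\zeta=f*\zeta$. So it
extends to the Hilbert module completion. The \emph{reduced norm} is
$\|f\|_{\red}=\sup_{u}\|\Ind_{u}(f)\|\le\|f\|$, and the completion in it
is $\cs_{\red}(G,\B)$. If $\|f\|_{\red}=0$, then
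$f*f^{*}(u)=\int f(x)f(x)^{*}\,d\lambda^{u}(x)$ vanishes for all $u$, so
$f=0$. Thus the reduced and universal norms really are norms.
\end{example}

\section{Proof of the Boundedness Theorem}\label{sec-proof-bdd}

Fix a nonempty compact set $Q\subset\go$, and write
$G|_{Q}=r^{-1}(Q)\cap s^{-1}(Q)$. Let $\GG_{Q}$ be the span of the
elementary sections that vanish off $G|_{Q}$. By Lemma~\ref{lem-conv} it
is a $*$-subalgebra. Every element of $\gb$ lies in $\GG_{Q}$ for some
$Q$.

\begin{lemma}\label{lem-nbhd}
The set $Q$ has a Hausdorff open neighborhood $W$ in $G$.
\end{lemma}

\begin{proof}
Cover $Q$ by finitely many open sets $P_{i}\subset\go$ whose closures
$\overline{P_{i}}$ in $\go$ lie in Hausdorff open sets $W_{i}\subset G$.
Put
\[
  W=r^{-1}\Bigl(\bigcup_{i}P_{i}\Bigr)\cap
  \bigcap_{i}\bigl(W_{i}\cup r^{-1}(\go\setminus\overline{P_{i}})\bigr).
\]
This set is open and contains $Q$. Points of $W$ with different ranges are
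separated by means of $r$. Points of $W$ with the same range lie in a
common $W_{i}$.
\end{proof}

Fix $W$, and a compact set $K\subset W$ whose interior contains $Q$. Put
$Z=K\cap G|_{Q}$. Let $\mathcal S$ be the space of sections which are
continuous on $W$ and vanish off $Z$. It is a Banach space in the supremum
norm.

Call an elementary section \emph{small} if it is carried by a set
$S\subset G|_{Q}$ with $S^{-1}S\subset K$. Each $x\in G|_{Q}$ has an open
neighborhood $O$ with $O^{-1}O\subset K$, because $x^{-1}x\in Q$. So every
elementary section vanishing off $G|_{Q}$ splits into small ones. By
Lemma~\ref{lem-conv}, $f^{*}*f\in\mathcal S$ whenever $f$ is small.

Cover $Z$ by open sets $O_{1},\dots,O_{N}\subset W$ with
$O_{i}^{-1}O_{i}\subset K$. Choose $\phi_{i}\in C_{c}(O_{i})$ with
$0\le\phi_{i}\le1$ and $\sum\phi_{i}=1$ on $Z$. Using Lemma~\ref{lem-conv}
again, we get
\begin{equation}\label{eq-closed}
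  (\phi_{i}k)^{*}*(\phi_{i}k')\in\mathcal S
  \quad\text{for all $k,k'\in\mathcal S$,}
\end{equation}
where $\phi_{i}k$ is the pointwise product. The integer $N$ depends on $Q$
and on these choices, but on nothing that follows.

A \emph{weight} is a continuous function $w:\go\to(0,\infty)$ such that
$w$ and $w^{-1}=1/w$ are bounded. For a weight $w$, put
\begin{gather*}
  \|f\|_{w}=\max\bigl\{\|w^{-1}\cdot f\cdot w\|_{I,r},\,
  \|w^{-1}\cdot f^{*}\cdot w\|_{I,r}\bigr\},\\
  [f]_{w}=\|w^{-1}\cdot f\cdot w^{-1}\|_{\infty}.
\end{gather*}
Both norms are invariant under the involution and monotone in $|f|$. From
\eqref{eq-est} we get
\begin{equation}\label{eq-w}
\begin{gathered}
  \|f*g\|_{w}\le\|f\|_{w}\|g\|_{w},\\
  [f*g]_{w}\le\|f\|_{w}[g]_{w},\qquad [f*g]_{w}\le[f]_{w}\|g\|_{w}.
\end{gathered}
\end{equation}
(The last inequality follows from the preceding one by taking adjoints.)
On $\mathcal S$, the norm $[\,\cdot\,]_{w}$ is equivalent to the supremum
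norm, and $\|\cdot\|_{w}$ is continuous.

The next lemma is the heart of the matter.

\begin{lemma}\label{lem-key}
If $h\in\mathcal S$ is self-adjoint and $\|h\|_{w}\le1/(2N)$ for some
weight $w$, then $N1-h\in\Sigma^{2}$.
\end{lemma}

\begin{proof}
The set $\mathcal R=\{k\in\mathcal S:\|k\|_{w}\le1/N\}$ is complete for
$[\,\cdot\,]_{w}$. In view of \eqref{eq-closed}, we can define
$\Psi:\mathcal R\to\mathcal S$ by
\[
  \Psi(k)=h+\frac14\sum_{i=1}^{N}(\phi_{i}k)^{*}*(\phi_{i}k).
\]
For $k,k'\in\mathcal R$, the estimates \eqref{eq-w} give
\begin{gather*}
  \|\Psi(k)\|_{w}\le\frac1{2N}+\frac N4\cdot\frac1{N^{2}}\le\frac1N,\\
  [\Psi(k)-\Psi(k')]_{w}\le\frac N4\bigl(\|k\|_{w}+\|k'\|_{w}\bigr)[k-k']_{w}
  \le\frac12[k-k']_{w}.
\end{gather*}
So $\Psi$ has a fixed point $k\in\mathcal R$. It is self-adjoint because
every value of $\Psi$ is. Since $\sum\phi_{i}k=k$,
\begin{align*}
  \sum_{i=1}^{N}\bigl(1-\tfrac12\phi_{i}k\bigr)^{*}*\bigl(1-\tfrac12\phi_{i}k\bigr)
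  &=N1-k+\frac14\sum_{i=1}^{N}(\phi_{i}k)^{*}*(\phi_{i}k)\\
  &=N1-h.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-arch}
For each $a\in\gb^{+}$ there is a $c>0$ such that
$c1-a^{*}*a\in\Sigma^{2}$. If $a$ is self-adjoint, there is also a $c>0$
such that $c1-a\in\Sigma^{2}$.
\end{lemma}

\begin{proof}
The elements with the first property form a linear subspace, because
\[
  (a+b)^{*}*(a+b)+(a-b)^{*}*(a-b)=2a^{*}*a+2b^{*}*b.
\]
This subspace contains $1$. It contains every section $f$ which is small
for some $Q$, as we see by applying Lemma~\ref{lem-key} to a small
multiple of $f^{*}*f$. So it is all of $\gb^{+}$. For self-adjoint $a$,
use
\[
  (c+1)1-2a=(c1-a*a)+(1-a)*(1-a).\qedhere
\]
\end{proof}

Now let $\pi:\gb\to B(\HH)$ be an arbitrary nondegenerate
$*$-homomorphism. The argument of \cite[Proposition~4.2]{MW} gives a
representation of $C_{b}(\go)$, and it uses no continuity. Indeed, for
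$a\in C_{b}(\go)$ and $b=(\|a\|_{\infty}^{2}-|a|^{2})^{1/2}$, the identity
$(a\cdot f)^{*}*g=f^{*}*(\bar a\cdot g)$ shows that
\[
  \Bigl\|\sum\pi(a\cdot f_{i})\xi_{i}\Bigr\|^{2}
  +\Bigl\|\sum\pi(b\cdot f_{i})\xi_{i}\Bigr\|^{2}
  =\|a\|_{\infty}^{2}\Bigl\|\sum\pi(f_{i})\xi_{i}\Bigr\|^{2}.
\]
So $M(a)\pi(f)\xi=\pi(a\cdot f)\xi$ defines a unital $*$-homomorphism
$M:C_{b}(\go)\to B(\HH)$. Taking adjoints, we find that
$\pi(f)M(a)=\pi(f\cdot a)$.

\begin{lemma}\label{lem-schur}
Let $f$ be small, and let $a$ and $b$ be weights such that
$\lambda^{u}(|f|)\le a(u)^{2}$ and $\lambda_{u}(|f|)\le b(u)^{2}$ for all
$u$. Then
\[
  |(\pi(f)\xi\mid\eta)|\le\sqrt2\,N\,\|M(b)\xi\|\,\|M(a)\eta\|
  \quad\text{for all $\xi,\eta\in\HH$.}
\]
\end{lemma}

\begin{proof}
The section $g=a^{-1}\cdot f\cdot b^{-1}$ is small, so $h=g^{*}*g$ is a
self-adjoint element of $\mathcal S$. Moreover,
\[
  b^{-1}\cdot h\cdot b=(b^{-2}\cdot f^{*})*(a^{-2}\cdot f),
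\]
and both factors have $\|\cdot\|_{I,r}$-norm at most $1$. Thus
$\|h\|_{b}\le1$. Applying Lemma~\ref{lem-key} to $h/(2N)$ gives
$2N^{2}1-g^{*}*g\in\Sigma^{2}$. Hence $\|\pi(g)\|\le\sqrt2\,N$. Finally,
$\pi(f)=M(a)\pi(g)M(b)$.
\end{proof}

\begin{prop}\label{prop-I}
Every $*$-homomorphism $\pi:\gb\to B(\HH)$ is $I$-norm decreasing.
\end{prop}

\begin{proof}
We may assume that $\pi$ is nondegenerate. Let $f\in\GG_{Q}$ and
$c>c'>\|f\|_{I}$. Apply Proposition~\ref{prop-dec} to a decomposition
whose terms vanish off $G|_{Q}$, and then split each term. This gives
$f=\sum f_{i}$ with every $f_{i}$ small and
\[
  \sum_{i}\lambda^{u}(|f_{i}|)\le c',\qquad
  \sum_{i}\lambda_{u}(|f_{i}|)\le c'\qquad\text{for all $u$.}
\]
By \eqref{eq-usc} and Dini's principle, the functions
$u\mapsto\lambda^{u}(|f_{i}|)$ have majorants in $C_{c}(\go)$ whose sum is
everywhere less than $c$. Adding small positive constants and taking
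square roots, we obtain weights $a_{i}$ with
$\lambda^{u}(|f_{i}|)\le a_{i}(u)^{2}$ and $\sum a_{i}^{2}\le c$. Choose
weights $b_{i}$ for $\lambda_{u}$ in the same way. By
Lemma~\ref{lem-schur} and the Cauchy--Schwarz inequality,
\begin{align*}
  |(\pi(f)\xi\mid\eta)|
  &\le\sqrt2\,N\Bigl(\sum_{i}\|M(b_{i})\xi\|^{2}\Bigr)^{1/2}
  \Bigl(\sum_{i}\|M(a_{i})\eta\|^{2}\Bigr)^{1/2}\\
  &\le\sqrt2\,Nc\,\|\xi\|\|\eta\|.
\end{align*}
So $\|\pi(f)\|\le\sqrt2\,N\|f\|_{I}$ for all $f\in\GG_{Q}$. Since
$\GG_{Q}$ is a $*$-algebra, this applies with the same $N$ to every
convolution power of $f^{*}*f$:
\[
  \|\pi(f)\|^{2n}=\|\pi((f^{*}*f)^{n})\|\le\sqrt2\,N\|f\|_{I}^{2n}.
\]
Take $2n$-th roots and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bdd}]
Suppose that $c>0$ and $y=c1-f^{*}*f\notin\Sigma^{2}$. By
Lemma~\ref{lem-arch}, $1$ is an algebraic interior point of the convex
cone $\Sigma^{2}$ in the real vector space of self-adjoint elements. By
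the Hahn--Banach theorem, there is a nonzero real linear functional $\tau$
on this space with $\tau(\Sigma^{2})\subset[0,\infty)$ and $\tau(y)\le0$.
Lemma~\ref{lem-arch} forces $\tau(1)>0$, so we may assume that
$\tau(1)=1$. Extend $\tau$ complex linearly, and let $\pi$ be its GNS
representation. By Lemma~\ref{lem-arch} again, $\pi$ acts by bounded
operators. Proposition~\ref{prop-I} now gives
\[
  c\le\tau(f^{*}*f)\le\|\pi(f)\|^{2}\le\|f\|^{2}.
\]
This proves (a).

For (b), extend $\pi$ unitally to $\gb^{+}$. If $c>\|f\|^{2}$, write
$c1-f^{*}*f=\sum a_{i}^{*}*a_{i}$. Then
\[
  c\langle\xi,\xi\rangle-\langle\pi(f)\xi,\pi(f)\xi\rangle
  =\sum_{i}\langle\pi(a_{i})\xi,\pi(a_{i})\xi\rangle\ge0.
\]
Let $c$ decrease to $\|f\|^{2}$.
\end{proof}

\section{Equivalence of Fell Bundles}\label{sec-equiv}

A \emph{$(G,H)$-equivalence} is a locally compact space $T$ with commuting
continuous actions of $G$ on the left and $H$ on the right, subject to two
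conditions. First, the moment maps $r:T\to\go$ and $s:T\to\ho$ are open
surjections, and each is invariant under the other action. Second, the
maps $(x,t)\mapsto(xt,t)$ and $(t,h)\mapsto(t,th)$ are homeomorphisms onto
$\{(t,t'):s(t)=s(t')\}$ and $\{(t,t'):r(t)=r(t')\}$, respectively. The
equivalences of \cite{MRW,MW,MW2} have these properties. We write
$[xt,t]_{G}=x$ and $[t,th]_{H}=h$.

\begin{definition}\label{def-bimod}
Let $\B\to G$ and $\CC\to H$ be Fell bundles, and let $T$ be a
$(G,H)$-equivalence. A \emph{$\B$--$\CC$-bimodule bundle} is a Banach
bundle $\E\to T$ with the following structure.
\begin{enumerate}
\item There are commuting, continuous, associative, bilinear actions
$B(x)\times E(t)\to E(xt)$ and $E(t)\times C(h)\to E(th)$.
\item For $e\in E(t)$ and $f\in E(t')$ there are elements
$\lip{e,f}\in B([t,t']_{G})$ when $s(t)=s(t')$, and
$\rip{e,f}\in C([t,t']_{H})$ when $r(t)=r(t')$. They depend continuously
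on $(e,f)$, the first linearly on $e$ and the second linearly on $f$, and
\begin{enumerate}
\item $\lip{e,f}^{*}=\lip{f,e}$ and $\rip{e,f}^{*}=\rip{f,e}$,
\item $\lip{b\cdot e,f}=b\,\lip{e,f}$ and $\rip{e,f\cdot c}=\rip{e,f}c$,
\item $\lip{e,f}\cdot g=e\cdot\rip{f,g}$.
\end{enumerate}
\item The elements $\lip{e,e}$ and $\rip{e,e}$ are positive and have norm
$\|e\|^{2}$.
\end{enumerate}
For $u\in\go$ and $v\in\ho$, define ideals of $B(u)$ and $C(v)$ by
\begin{align*}
  J_{\B}(u)&=\overline{\operatorname{span}}\{\,\lip{e,f}:e,f\in E(t),\ r(t)=u\,\},\\
  J_{\CC}(v)&=\overline{\operatorname{span}}\{\,\rip{e,f}:e,f\in E(t),\ s(t)=v\,\}.
\end{align*}
We say that $\E$ is \emph{full} if $J_{\B}(u)=B(u)$ and $J_{\CC}(v)=C(v)$
for all $u$ and $v$.
\end{definition}

\begin{remark}
In \cite[Definition~6.1]{MW}, each single fibre $E(t)$ must be an
imprimitivity bimodule. Fullness only asks that the fibres over a given
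unit be jointly full. For example, every Fell bundle $\B$ is a full
$\B$--$\B$-bimodule bundle over $T=G$, even if $B(x)=0$ for some $x$. When
$G=H=T$ is a group, fullness is the condition used in \cite{AF}.
\end{remark}

Let $\lambda_{G}$ and $\lambda_{H}$ be Haar systems. For
$\xi,\eta\in\X_{0}:=\GG(T;\E)$, $f\in\gb$ and $g\in\hc$, we use the
formulas of \cite{MW}:
\begin{equation}\label{eq-ops}
\begin{aligned}
  f\cdot\xi(t)&=\int f(x)\cdot\xi(x^{-1}t)\,d\lambda_{G}^{r(t)}(x),\\
  \xi\cdot g(t)&=\int\xi(th)\cdot g(h^{-1})\,d\lambda_{H}^{s(t)}(h),\\
  \Lip{\xi,\eta}(x)&=\int\lip{\xi(xth),\eta(th)}\,d\lambda_{H}^{s(t)}(h),\\
  \Rip{\xi,\eta}(h)&=\int\rip{\xi(x^{-1}t),\eta(x^{-1}th)}\,d\lambda_{G}^{r(t)}(x).
\end{aligned}
\end{equation}
In the third formula $t$ is any point with $r(t)=s(x)$. In the fourth it
is any point with $s(t)=r(h)$.

\begin{thm}[Equivalence Theorem]\label{thm-main}
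Let $G$ and $H$ be groupoids with Haar systems, let $\B\to G$ and
$\CC\to H$ be Fell bundles, and let $\E$ be a $\B$--$\CC$-bimodule bundle
over a $(G,H)$-equivalence $T$.
\begin{enumerate}
\item The formulas \eqref{eq-ops} make $\X_{0}$ a $\gb$--$\hc$-bimodule.
The inner products are positive in $\cs(G,\B)$ and $\cs(H,\CC)$, and
\[
  \Rip{f\cdot\xi,f\cdot\xi}\le\|f\|^{2}\Rip{\xi,\xi},\quad
  \Lip{\xi\cdot g,\xi\cdot g}\le\|g\|^{2}\,\Lip{\xi,\xi}.
\]
\item $\X_{0}$ is a $\cs(G,\B)$--$\cs(H,\CC)$-pre-imprimitivity bimodule
if and only if $\E$ is full.
\item Suppose that $\E$ is full. For each \cs-seminorm $\sigma$ on $\hc$
there is a unique \cs-seminorm $\sigma'$ on $\gb$ such that
\begin{equation}\label{eq-match}
  \sigma'\bigl(\Lip{\xi,\xi}\bigr)=\sigma\bigl(\Rip{\xi,\xi}\bigr)
  \quad\text{for all $\xi\in\X_{0}$.}
\end{equation}
The map $\sigma\mapsto\sigma'$ is an order isomorphism between the sets of
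all \cs-seminorms, and $\X_{0}$ completes to an imprimitivity bimodule
between the corresponding Hausdorff completions. The universal norms
correspond to each other, and so do the reduced norms.
\end{enumerate}
In particular, if $\E$ is full, then $\cs(G,\B)$ is Morita equivalent to
$\cs(H,\CC)$, and $\cs_{\red}(G,\B)$ is Morita equivalent to
$\cs_{\red}(H,\CC)$.
\end{thm}

Besides Theorem~\ref{thm-bdd}, the proof needs a substitute for the
approximate identity of \cite[Proposition~6.10]{MW}. Let $\B$ be a Fell
bundle over $G$, and let $\Omega\subset G$ be open. For $x\in G$, let
$B_{\Omega}(x)$ be the closed span of the products $B(t)B(t^{-1}x)$ with
$t\in\Omega\cap G^{r(x)}$. If $x\in\Omega$, then $B_{\Omega}(x)=B(x)$, as
we see by taking $t=x$ and using an approximate identity of $B(s(x))$.

\begin{prop}\label{prop-ai}
Let $f_{1},\dots,f_{n}$ be elementary sections of $\B$ such that
$f_{k}(x)\in B_{\Omega}(x)$ for all $k$ and $x$. Given $\epsilon>0$, there
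are finitely many elementary sections $\eta_{i}$, carried by subsets of
$\Omega$, such that
\[
  \Bigl\|\sum_{i}\eta_{i}*\eta_{i}^{*}*f_{k}-f_{k}\Bigr\|_{I}<\epsilon
  \quad\text{for all $k$.}
\]
\end{prop}

We prove this in Section~\ref{sec-ai}.

\section{Proof of the Main Theorem}\label{sec-proof-main}

We first check that the linking construction of \cite{SW} works in our
setting. Let $\overline T=\{\bar t:t\in T\}$ be a copy of $T$. The
disjoint union $L=G\sqcup T\sqcup\overline T\sqcup H$ is a groupoid with
unit space $\go\sqcup\ho$. Its operations extend the given ones by
\[
  t^{-1}=\bar t,\quad t\,\overline{t'}=[t,t']_{G},\quad
  \bar t\,t'=[t,t']_{H},\quad h\bar t=\overline{th^{-1}},\quad
  \bar tx=\overline{x^{-1}t}.
\]
They are continuous by the definition of an equivalence.

Given a unit $w$ of $L$, choose $y,z\in L^{w}$ with $s(y)\in\go$ and
$s(z)\in\ho$. Let $\kappa^{w}$ be the sum of the translates
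$y\lambda_{G}^{s(y)}$ and $z\lambda_{H}^{s(z)}$. This does not depend on
the choices, so $\kappa$ is left invariant, and $\kappa^{w}$ has full
support in $L^{w}$. If $\phi$ is elementary on $T$, then
\[
  \kappa^{r(t)}(\phi)=\int\phi(th)\,d\lambda_{H}^{s(t)}(h).
\]
This is continuous in $t$, by Lemma~\ref{lem-int} applied on Hausdorff
open subsets of $T$ after multiplying by a cutoff function of $t$. Since
$r:T\to\go$ is an open surjection, $w\mapsto\kappa^{w}(\phi)$ is
continuous. The same argument applies on $\overline T$. Thus $\kappa$ is a
Haar system.

Let $\overline\E\to\overline T$ be the conjugate bundle of $\E$. On
$\LL=\B\sqcup\E\sqcup\overline\E\sqcup\CC$, extend the given operations by
\[
  e^{*}=\bar e,\quad e\bar f=\lip{e,f},\quad\bar ef=\rip{e,f},\quad
  c\bar e=\overline{e\cdot c^{*}},\quad\bar eb=\overline{b^{*}\cdot e}.
\]

\begin{lemma}\label{lem-link}
$\LL$ is a Fell bundle over $L$.
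\end{lemma}

\begin{proof}
Everything but associativity is immediate from
Definition~\ref{def-bimod}. Up to taking adjoints, each case of the
associative law is one of the axioms, except for
\[
  \lip{e\cdot c,f}=\lip{e,f\cdot c^{*}}\quad\text{and}\quad
  \rip{b^{*}\cdot e,f}=\rip{e,b\cdot f}.
\]
Let $d$ be the difference of the two sides of the first equation. Whenever
$d\cdot g$ is defined, (i)--(iii) give
\[
  d\cdot g=e\cdot\bigl(c\rip{f,g}-\rip{f\cdot c^{*},g}\bigr)=0.
\]
Hence $d\,\lip{g,g'}=0$ whenever this product is defined. Since $d^{*}$ is
a difference of two such inner products, $dd^{*}=0$ and $d=0$. The second
equation follows by symmetry.
\end{proof}

Extension by zero embeds $\gb$, $\hc$ and $\X_{0}$ in $\GG(L;\LL)$, and it
preserves the $I$-norms on the first two. Writing out the convolution for
$\kappa$, we find that \eqref{eq-ops} becomes
\[
  f\cdot\xi=f*\xi,\quad\xi\cdot g=\xi*g,\quad
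  \Lip{\xi,\eta}=\xi*\eta^{*},\quad\Rip{\xi,\eta}=\xi^{*}*\eta.
\]
So the operations are well defined, and they satisfy all the algebraic
identities required of a pre-imprimitivity bimodule. Taking adjoints in
$\GG(L;\LL)$ interchanges the roles of $G$ and $H$, so we need only treat
one side of each assertion.

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(a)}]
Let $\xi\in\X_{0}$. Apply Proposition~\ref{prop-ai} to $\LL$, to
$\Omega=T$, and to the terms of a decomposition of $\xi$ in $\X_{0}$. We
find that $\xi$ is an $I$-norm limit of sections
$\sum\eta_{i}*\eta_{i}^{*}*\xi$ with $\eta_{i}\in\X_{0}$. Hence
$\Rip{\xi,\xi}$ is an $I$-norm limit of elements
\[
  \sum_{i}\xi^{*}*\eta_{i}*\eta_{i}^{*}*\xi
  =\sum_{i}\Rip{\eta_{i},\xi}^{*}*\Rip{\eta_{i},\xi}.
\]
It is therefore positive in $\cs(H,\CC)$. It follows that the left action
is an algebraic pre-representation of $\B$ on $\X_{0}$. The required
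inequality is Theorem~\ref{thm-bdd}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(b)}]
By (a) and \cite[Definition~3.9]{RW}, it suffices to show that the
elements $\Lip{\xi,\eta}$ span a dense subspace of $\cs(G,\B)$ if and only
if $J_{\B}(u)=B(u)$ for all $u$.

Suppose that $J_{\B}(u)=B(u)$ for all $u$. If $x\in G$, then $B(x)$ is the
closed span of $J_{\B}(r(x))B(x)$, and hence of products $e(\bar fb)$ with
$e,f\in\E$ and $b\in B(x)$. So Proposition~\ref{prop-ai}, for $\LL$ and
$\Omega=T$, applies to every elementary section $f$ of $\B$. It shows that
$f$ is an $I$-norm limit of sums
$\sum\Lip{\eta_{i},f^{*}\cdot\eta_{i}}$.

Conversely, suppose that the span is dense. Fix $u\in\go$ and
$\zeta\in\gb$. The linear map
\[
  \Phi(f)=(\zeta^{*}*f*\zeta)(u)
  =\bigl\langle\zeta|_{G_{u}},\Ind_{u}(f)(\zeta|_{G_{u}})\bigr\rangle_{u}
\]
is bounded for the universal norm. For $\xi,\eta\in\X_{0}$,
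\[
  \Phi\bigl(\Lip{\xi,\eta}\bigr)=\int_{T\cap L^{u}}
  \lip{\zeta^{*}\cdot\xi(t),\zeta^{*}\cdot\eta(t)}\,d\kappa^{u}(t)
  \in J_{\B}(u).
\]
Hence $\Phi$ takes all its values in $J_{\B}(u)$.

Now observe that if $k\in\gb$ and $k^{*}*k(u)\in J_{\B}(u)$, then
$k(u)\in J_{\B}(u)$. Indeed, $y\mapsto k(y)^{*}k(y)+J_{\B}(u)$ is a
continuous positive function from $G_{u}$ to $B(u)/J_{\B}(u)$ with
integral zero, so it vanishes at $y=u$. Since
$\Phi(\zeta*\zeta^{*})\in J_{\B}(u)$, we can apply this first to
$k=\zeta^{*}*\zeta$ and then to $k=\zeta$. We get
$\zeta(u)\in J_{\B}(u)$, and $\zeta(u)$ is an arbitrary element of $B(u)$.
\end{proof}

\begin{lemma}\label{lem-red}
If $\E$ is full, then the reduced norm of $\GG(L;\LL)$ restricts to the
reduced norms of $\gb$ and $\hc$.
\end{lemma}

\begin{proof}
Let $f\in\gb$, and let $c$ be its reduced norm in $\gb$. For a unit $w$ of
$L$, split $\Gamma_{c}(L_{w};\LL)$ into two orthogonal summands, according
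as the range lies in $\go$ or in $\ho$. The operator $\Ind_{w}(f)$ leaves
the first summand invariant and annihilates the second. If $w\in\go$, its
restriction to the first is the regular representation of $\gb$ at $w$. So
it remains to show that $f$ has norm at most $c$ on
$\Gamma_{c}(T_{v};\E)$, where $v\in\ho$ and $T_{v}=\{t\in T:s(t)=v\}$.

Let $\zeta\in\Gamma_{c}(T_{v};\E)$, and put
$d=c^{2}\langle\zeta,\zeta\rangle_{v}-\langle f*\zeta,f*\zeta\rangle_{v}$.
This is a self-adjoint element of $C(v)$. For $t\in T_{v}$ and
$e\in E(t)$, define $\zeta_{e}\in\Gamma_{c}(G_{r(t)};\B)$ by
$\zeta_{e}(x)=\zeta(xt)\bar e$. Then $(f*\zeta)_{e}=f*\zeta_{e}$, and the
invariance of $\kappa$ gives
$\langle\zeta_{e},\zeta_{e}\rangle_{r(t)}=e\langle\zeta,\zeta\rangle_{v}\bar e$.
Therefore $ed\bar e\ge0$.

Let $d_{-}$ be the negative part of $d$. Replacing $e$ by $ed_{-}$ gives
$-ed_{-}^{3}\bar e\ge0$, so that $ed_{-}^{3/2}=0$. As $t$ and $e$ were
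arbitrary, $J_{\CC}(v)d_{-}^{3/2}=0$. By fullness, $d_{-}=0$. Thus
$d\ge0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(c)}]
By (b) and \cite[Proposition~3.12]{RW}, $\X_{0}$ completes to an
imprimitivity bimodule $\X$ between $A=\cs(G,\B)$ and $D=\cs(H,\CC)$. We
use the Rieffel correspondence \cite[\S3.3]{RW}. It is the lattice
isomorphism between the closed ideals $J\subset D$ and $I\subset A$
determined by
\[
  \{\xi\in\X:\Lip{\xi,\xi}\in I\}=\{\xi\in\X:\Rip{\xi,\xi}\in J\}.
\]
Moreover, the quotient of $\X$ by this submodule is an
$A/I$--$D/J$-imprimitivity bimodule.

By Corollary~\ref{cor-seminorm}, $\sigma$ is the quotient seminorm for a
unique $J$. Let $\sigma'$ be the quotient seminorm for the corresponding
$I$. The two inner products on an imprimitivity bimodule induce the same
norm, so \eqref{eq-match} holds. Conversely, any \cs-seminorm satisfying
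\eqref{eq-match} comes from an ideal of $A$, again by
Corollary~\ref{cor-seminorm}. Since \eqref{eq-match} extends to $\X$ by
continuity, that ideal corresponds to $J$. This proves uniqueness, and it
shows that $\sigma\mapsto\sigma'$ is an order isomorphism.

The universal norms come from the zero ideals. The reduced norms satisfy
\eqref{eq-match} by Lemma~\ref{lem-red}, because
$\|\xi*\xi^{*}\|_{\red}=\|\xi^{*}*\xi\|_{\red}$ in $\GG(L;\LL)$.
\end{proof}

\section{Proof of Proposition~\ref{prop-ai}}\label{sec-ai}

Let $A_{0}$ be the \cs-algebra $\Gamma_{0}(\go;\B)$. Its unitization acts
on sections by $(a\cdot f)(x)=a(r(x))f(x)$, and this action preserves
carriers. For an elementary section $\zeta$ carried by a subset of
$\Omega$, put
\[
  m_{\zeta}(u)=\int\zeta(t)\zeta(t)^{*}\,d\lambda^{u}(t).
\]
By Lemma~\ref{lem-int}, $m_{\zeta}$ is a positive element of $A_{0}$. Let
$\mathcal M$ be the cone of finite sums of such elements. We first
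approximate the identity by an element of $\mathcal M$. We then
approximate each $m_{\zeta}$ by a sum of convolution squares.

\begin{lemma}\label{lem-ai1}
Let $f_{1},\dots,f_{n}$ be as in Proposition~\ref{prop-ai}, and let
$\epsilon>0$. There is an $a\in\mathcal M$ such that
$\|a\cdot f_{k}-f_{k}\|_{I}<\epsilon$ for all $k$.
\end{lemma}

\begin{proof}
For $m\in\mathcal M$ and $b\in B(x)$, put $u=r(x)$ and
\[
  \rho_{m}(b)=\|(1+m(u))^{-1/2}b\|=\|b^{*}(1+m(u))^{-1}b\|^{1/2}.
\]
Each $\rho_{m}$ is a seminorm on $B(x)$ dominated by the norm. Since
inversion reverses the operator order, $\rho_{m+m'}\le\rho_{m}$. Hence the
$b\in B(x)$ with $\inf_{m}\rho_{m}(b)=0$ form a closed subspace. We claim
that it contains $B_{\Omega}(x)$. As
$\rho_{m}(bb')\le\rho_{m}(b)\|b'\|$, it suffices to show that
$\inf_{m}\rho_{m}(b)=0$ for $b\in B(t)$ and $t\in\Omega\cap G^{u}$.

Choose an elementary section $\zeta$, carried by a subset of $\Omega$,
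with $\zeta(t)=b$. Let $\delta>0$. If $\phi\ge0$ is a continuous function
supported close enough to $t$ with $\lambda^{u}(\phi^{2})=1$, then
$m_{0}=m_{\phi\zeta}$ satisfies $\|m_{0}(u)-bb^{*}\|<\delta$. So, for
every positive integer $j$,
\[
  \rho_{jm_{0}}(b)^{2}
  =\|(1+jm_{0}(u))^{-1/2}bb^{*}(1+jm_{0}(u))^{-1/2}\|\le\delta+1/j.
\]
This proves the claim.

The function $x\mapsto\rho_{m}(f_{k}(x))$ is the pointwise norm of the
elementary section $(1+m)^{-1/2}\cdot f_{k}$. So it is upper
semicontinuous on the carrier of $f_{k}$. By Dini's principle, a single
$m\in\mathcal M$ makes all these functions as uniformly small as we
please. Put $a=m(1+m)^{-1}$. Then
\[
  \|f_{k}(x)-a\cdot f_{k}(x)\|=\|(1+m(u))^{-1}f_{k}(x)\|
  \le\rho_{m}(f_{k}(x)).
\]
The carriers do not depend on $m$, so we get the $I$-norm estimate.
Finally, $a\in\mathcal M$, because $a=(1+m)^{-1/2}m(1+m)^{-1/2}$ and
$c\,m_{\zeta}c^{*}=m_{c\cdot\zeta}$ for $c$ in the unitization of $A_{0}$.
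\end{proof}

\begin{lemma}\label{lem-ai2}
Let $\zeta$ be elementary and carried by $S\subset\Omega$, let
$f_{1},\dots,f_{n}$ be elementary, and let $\epsilon>0$. There are
finitely many elementary sections $\eta_{i}$, carried by $S$, such that
\[
  \Bigl\|\sum_{i}\eta_{i}*\eta_{i}^{*}*f_{k}-m_{\zeta}\cdot f_{k}\Bigr\|_{I}
  <\epsilon\quad\text{for all $k$.}
\]
\end{lemma}

\begin{proof}
Let $S'$ be a compact neighborhood of $S$ inside a Hausdorff open set. Let
$f_{k}$ be carried by $K_{k}$, and let $K_{k}'$ be a compact neighborhood
of $K_{k}$. For $s(t)=s(t')$ and $r(z)=r(t)$, put
\[
  R_{k}(t,t',z)=\zeta(t)\zeta(t')^{*}f_{k}(t't^{-1}z)
  -\zeta(t)\zeta(t)^{*}f_{k}(z)\in B(z).
\]
Fix $\delta>0$. We claim that each $t_{0}\in S$ has an open neighborhood
$O\subset S'$ such that, for all $t,t'\in O$ and all $k$ and $z$, we have
$\|R_{k}(t,t',z)\|\le\delta$, and $R_{k}(t,t',z)=0$ unless $z\in K_{k}'$.

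Otherwise, for some $k$, there are nets $t_{\alpha},t_{\alpha}'\to t_{0}$
and $z_{\alpha}$ such that one of these conditions fails for each
$\alpha$. In particular $R_{k}(t_{\alpha},t_{\alpha}',z_{\alpha})\ne0$, so
either $z_{\alpha}$ or $t_{\alpha}'t_{\alpha}^{-1}z_{\alpha}$ lies in
$K_{k}$. After passing to a subnet, one of these two nets converges to
some $z\in K_{k}$. Then $r(z)=r(t_{0})$, and the other net converges to
$z$ as well. So $z_{\alpha}\in K_{k}'$ eventually. Since $\zeta$ is
continuous at $t_{0}$ and $f_{k}$ is continuous at $z$, we also have
$R_{k}(t_{\alpha},t_{\alpha}',z_{\alpha})\to0_{z}$. By upper
semicontinuity, the norms tend to $0$. This contradiction proves the
claim.

Cover $S$ by finitely many such sets $O_{i}$. Choose nonnegative
$\psi_{i}\in C_{c}(O_{i})$ whose sum is at most $1$ and equals $1$ on $S$.
The function $\beta_{i}(t)=\lambda_{s(t)}(\psi_{i})$ is continuous, and it
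is positive wherever $\psi_{i}$ is. For $\gamma>0$, put
\[
  \phi_{i}=\psi_{i}(\beta_{i}+\gamma)^{-1/2},\qquad
  \theta(t)=\sum_{i}\phi_{i}(t)\lambda_{s(t)}(\phi_{i})
  =\sum_{i}\psi_{i}(t)\frac{\beta_{i}(t)}{\beta_{i}(t)+\gamma}.
\]
Then $0\le\theta\le1$ and $\theta$ vanishes off $S'$. As $\gamma$
decreases to $0$, $\theta$ increases to $1$ on $S$. By Dini's principle,
we can fix $\gamma$ so that $1-\theta<\delta$ on $S$.

Let $\eta_{i}=\phi_{i}\zeta$. We have
\[
  \eta_{i}*\eta_{i}^{*}*f_{k}(z)=\iint
  \eta_{i}(t)\eta_{i}(t')^{*}f_{k}(t't^{-1}z)\,
  d\lambda_{s(t)}(t')\,d\lambda^{r(z)}(t).
\]
So the value of $\sum\eta_{i}*\eta_{i}^{*}*f_{k}-m_{\zeta}\cdot f_{k}$ at
$z$ is
\begin{multline*}
  \sum_{i}\iint\phi_{i}(t)\phi_{i}(t')R_{k}(t,t',z)\,
  d\lambda_{s(t)}(t')\,d\lambda^{r(z)}(t)\\
  +\int(\theta(t)-1)\zeta(t)\zeta(t)^{*}f_{k}(z)\,d\lambda^{r(z)}(t).
\end{multline*}
This vanishes for $z\notin K_{k}'$, and its norm is at most
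$\delta\Lambda(S')(1+\|\zeta\|_{\infty}^{2}\|f_{k}\|_{\infty})$. The
$I$-norm is at most $\Lambda(K_{k}')$ times this bound. Since $S'$ and
$K_{k}'$ do not depend on $\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ai}]
Use Lemma~\ref{lem-ai1} to find $a=\sum_{j=1}^{l}m_{\zeta_{j}}$ with
$\|a\cdot f_{k}-f_{k}\|_{I}<\epsilon/2$ for all $k$. Apply
Lemma~\ref{lem-ai2} to each $\zeta_{j}$ with error $\epsilon/(2l)$, and
collect the resulting sections.
\end{proof}

\appendix
\section{An Example: The Group Case}

Let $G$ be a locally compact group with left Haar measure and modular
function $\Delta$. For a Fell bundle $\B$ over $G$, it is customary to
give $\Gamma_{c}(G;\B)$ the involution
$f^{\sharp}(x)=\Delta(x)^{-1}f(x^{-1})^{*}$ and the norm
$\|f\|_{1}=\int|f|$. Together with Example~\ref{ex-twist}, the next result
answers the question raised in \cite{Hua}, for twisted as well as
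untwisted systems.

\begin{cor}
Every algebraic homomorphism $\pi$ from $\Gamma_{c}(G;\B)$ to a
\cs-algebra with $\pi(f^{\sharp})=\pi(f)^{*}$ satisfies
$\|\pi(f)\|\le\|f\|_{1}$.
\end{cor}

\begin{proof}
The map $f\mapsto g=\Delta^{1/2}f$ is an algebra automorphism which
carries $\sharp$ to our involution. By Proposition~\ref{prop-I} and
\eqref{eq-est},
\[
  \|\pi(f)\|^{2}\le\|g^{*}*g\|_{I}\le\|g^{*}\|_{I,r}\|g\|_{I,r}
  =\int|f|\Delta^{-1/2}\cdot\int|f|\Delta^{1/2}.
\]
Given $\epsilon>0$, split $f=\sum f_{j}$ so that
$\sup\Delta\le(1+\epsilon)^{4}\inf\Delta$ on the support of each $f_{j}$.
Then $\|\pi(f_{j})\|\le(1+\epsilon)\|f_{j}\|_{1}$. Since
$\sum\|f_{j}\|_{1}=\|f\|_{1}$, the result follows.
\end{proof}

\end{document}
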